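\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathrm{I}_3}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the existence of 3D strong solutions for a
deformable solid in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

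\begin{abstract}
We consider a solid with prescribed deformation moving in a Navier--Stokes
fluid, in a bounded domain of $\R^3$. We give a short proof of Court's theorem
on global strong solutions for small data, for the same class of deformations
of limited regularity. The solution is built on time intervals of length one by
an inverse function argument, and the balance of kinetic energy suffices to link
these intervals. The no-contact proviso of the original statement has to be
replaced by a nondegeneracy condition which is uniform in time: two explicit
examples show that the statement is false as printed.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns a solid which swims by changing its shape inside a container
$\cO\subset\R^3$. At time $t$ the solid fills $\cS(t)$, and a viscous
incompressible fluid fills $\cF(t)=\cO\setminus\overline{\cS(t)}$. The sets
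$\cO$ and $\cS=\cS(0)$ are bounded domains of class $C^2$ with
$\overline\cS\subset\cO$. We take $\p\cS$ connected. This means that $\cF(0)$ is
connected, as is implicit in \cite{Court}.

\subsection{Presentation of the model}
The particle $y\in\cS$ is located at time $t$ at
\[
X_\cS(y,t)=h(t)+\bR(t)X^*(y,t),\qquad\text{so that}\qquad \cS(t)=X_\cS(\cS,t).
\]
The deformation $X^*$ is given. The translation $h$ and the rotation $\bR$ are
unknown, with $h(0)=0$ and $\bR(0)=\I$. The angular velocity $\omega$ is defined
by $\bR'=\mathbb S(\omega)\bR$, where $\mathbb S(\omega)x=\omega\wedge x$. If
$\rho_\cS>0$ is the initial density of the solid, its mass is $M=\rho_\cS|\cS|$.
Its inertia tensor $I$ and its deformation velocity $w$ are given by
\[
I=\bR I^*\bR^T,\qquad
I^*=\rho_\cS\int_\cS\big(|X^*|^2\I-X^*\otimes X^*\big)\dd y,\qquad
w(X_\cS(y,t),t)=\bR(t)\,\p_tX^*(y,t).
\]
Put $D(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma(u,p)=2\nu D(u)-p\,\I$ with
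$\nu>0$, and let $n$ be the unit normal pointing out of the fluid. The system is
\begin{gather}
\p_tu+(u\cdot\nabla)u=\dv\sigma(u,p),\qquad \dv u=0\qquad\text{in }\cF(t),
\label{ns}\\
u=0\ \text{ on }\p\cO,\qquad u=h'+\omega\wedge(x-h)+w\ \text{ on }\p\cS(t),
\label{bc}\\
Mh''=-\int_{\p\cS(t)}\sigma(u,p)n\dd\Gamma,\qquad
(I\omega)'=-\int_{\p\cS(t)}(x-h)\wedge\sigma(u,p)n\dd\Gamma,\label{newton}\\
u(\cdot,0)=u_0,\qquad h'(0)=h_1,\qquad\omega(0)=\omega_0.\label{ic}
\end{gather}
As in \cite{SMSTT,Court}, the deformation satisfies for all $t\ge0$:
\begin{description}
\item[H1] $X^*(\cdot,t)$ is a $C^1$-diffeomorphism of $\overline\cS$ onto its image;
\item[H2] $|X^*(\cS,t)|=|\cS|$;
\item[H3] $\int_\cS\p_tX^*\dd y=0$;
\item[H4] $\int_\cS X^*\wedge\p_tX^*\dd y=0$.
\end{description}
The last two hypotheses serve to derive \eqref{newton}. The existence proof does
not use them.

\subsection{Main result and contributions}
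We measure the data by
\[
\beta(t)^2=\|\p_tX^*(\cdot,t)\|_{H^3(\cS)}^2+\|\p_t^2X^*(\cdot,t)\|_{H^1(\cS)}^2,
\qquad
\varepsilon^2=\|u_0\|_{H^1(\cF(0))}^2+|h_1|^2+|\omega_0|^2+\int_0^\infty\beta^2\dd t.
\]
For $K\ge1$, the following condition at time $t$ is a quantitative form of the
absence of contact and of {\bf H1}:
\begin{equation}\label{G}\tag{$G_K$}
\begin{gathered}
\dist(\cS(t),\p\cO)\ge 1/K,\qquad \|X^*(\cdot,t)\|_{H^3(\cS)}\le K,\\
|X^*(y,t)-X^*(y',t)|\ge|y-y'|/K\quad\text{for all }y,y'\in\cS.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $X^*$ satisfy {\bf H1}--{\bf H4}, with $X^*(\cdot,0)=\Id$ and
$\p_tX^*(\cdot,0)=0$. Let $u_0\in H^1(\cF(0))$ be divergence free, equal to $0$
on $\p\cO$ and to $h_1+\omega_0\wedge y$ on $\p\cS$. Let $K$ be any number for
which \eqref{G} holds at $t=0$. There are $\varepsilon_K,C_K>0$, depending only
on $K,\cO,\cS,\nu,\rho_\cS$, with the following property. If
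$\varepsilon\le\varepsilon_K$, then \eqref{ns}--\eqref{ic} has a unique strong
solution on an interval $[0,T_0)$, this solution satisfies
\begin{multline}\label{bound}
\sup_{0\le t<T_0}\|u\|_{H^1(\cF(t))}^2
+\int_0^{T_0}\Big(\|u\|_{H^2(\cF(t))}^2+\|\p_tu\|_{L^2(\cF(t))}^2
+\|p\|_{H^1(\cF(t))}^2\Big)\dd t\\
+\|h'\|_{H^1(0,T_0)}^2+\|\omega\|_{H^1(0,T_0)}^2\le C_K\,\varepsilon^2,
\end{multline}
and $T_0=\infty$ if \eqref{G} holds throughout $[0,T_0)$.
\end{theorem}

The next statement contains no geometric proviso.

\begin{corollary}\label{cor}
There is $c_0>0$, depending only on $\cO,\cS,\nu,\rho_\cS$, such that the
following holds for data as in Theorem \ref{main} and a suitable fixed $K$. If
$\varepsilon\le c_0$, then $T_0\ge c_0\,\varepsilon^{-2}$. If
$\varepsilon+\|t\beta\|_{L^2(0,\infty)}\le c_0$, then $T_0=\infty$.
\end{corollary}

Theorem \ref{main} is the main result of Court \cite[Theorem 1]{Court}, with the
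same classes of data and of solutions, and with one correction discussed below.
The proof in \cite{Court} first constructs a volume-preserving change of
variables by a fixed point argument. A second fixed point gives local solutions,
after each nonlinear term has been estimated by a power of the time. Global
existence is then approached as in \cite{CT}, through a solenoidal extension of
$w$ and an $H^1$ estimate on the moving domain. Three observations replace these
steps.
\begin{enumerate}
\item The change of variables need not preserve volume. We take a linear
extension of the displacement of the solid.
\item For small data the time interval can be fixed to $(0,1)$. The system is
then an equation $\cP=0$, where $\cP$ is smooth because it is made of products.
Only its derivative at rest has to be studied.
\item Averaging the local estimate over its starting time bounds the full norm
$Z$ of the solution by the data and the $L^2(H^1)$ norm. The energy identity
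bounds the square of the latter by $C(\varepsilon^2+\varepsilon Z)$. Hence
$Z\le C\varepsilon$.
\end{enumerate}
The outside results we use are textbook properties of Sobolev spaces and of the
steady Stokes problem. They are stated in Section \ref{secdef}.

\paragraph{The geometric proviso.}
The statement in \cite{Court} asks only that $\dist(\cS(t),\p\cO)>0$ for all
$t$. In that form it is false. A velocity which is small in $L^2(0,\infty)$ can
produce a large deformation, and Appendix \ref{appB} shows that the integral in
\eqref{bound} cannot then be finite in general. This remains so if one assumes
only the first bound of \eqref{G}, or only the other two.

The argument of \cite{Court} does rely on such bounds. It regards $X^*$ as
staying close to the identity, it assumes $\dist(\cS(t),\p\cO)\ge\eta$, and the
smallness condition at the end of its Section 6 depends on $\eta$ and on the
finite time $T_0$. Theorem \ref{main} contains what that argument yields. Our
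threshold is independent of time, and $X^*$ may be far from the identity. We do
not prove the bare alternative ``global existence or contact'' of
\cite[Theorem 3]{Court} with one threshold valid for all $K$. The argument of
\cite{Court} does not give it either, and our examples do not decide it.

\paragraph{Related work and origin of the ideas.}
The model was studied in dimension two in \cite{SMSTT}. Weak solutions in
dimension three are constructed in \cite{NTT}, and the deformation is used as a
control in \cite{Court2}. For rigid bodies see \cite{T,TT,CT}, the $L^p$--$L^q$
theory of \cite{MT} and the iterative method of \cite{ES}.

Our tools are known. The use of a velocity with nonzero divergence is taken from
\cite{Court}. The Hilbert space of Section \ref{seclin} comes from \cite{T,TT},
and the estimate of the divergence lifting is a transposition argument as in
\cite{Raymond}. Perturbation of the rest state on a fixed time interval, and
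linear extension of a boundary displacement, appear in Beale's work on free
surfaces \cite{Beale1,Beale2}. See \cite{MM} for the implicit function theorem
in a steady fluid--structure problem. Restarting a local solution with the help
of the energy balance goes back to Leray \cite{Leray} and, for moving
boundaries, to Solonnikov \cite{Sol}. Lemma \ref{stokes} is a simple case of the
Stokes theory in rough domains \cite{Breit}, and we prove it by a localization
like that of \cite{ANS}. What we add is the way these tools are combined, and
the two examples.

\subsection{Plan}
Section \ref{secdef} fixes the notation. Section \ref{secchange} writes the
system on a fixed domain, and Section \ref{seclin} inverts its linearization.
Section \ref{secloc} gives solutions on unit intervals, and Section
\ref{secglob} proves Theorem \ref{main} and Corollary \ref{cor}. Appendix
\ref{appA} proves Lemma \ref{stokes}. Appendix \ref{appB}, which the proof does
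not use, contains the examples.

\section{Definitions, notation and basic properties}\label{secdef}

\subsection{Strong solutions}
We write $\xi=(h',\omega)\in\R^6$ and $(\nabla u)_{ij}=\p_ju_i$. The divergence
of a matrix is taken row by row. A solution on a compact time interval is
\emph{strong} if $\xi\in H^1$, if $\overline{\cS(t)}\subset\cO$ at all times,
and if $u,\nabla u,\nabla^2u,\p_tu,p,\nabla p$ are square integrable in the
space-time fluid region. The pressure has zero mean on $\cF(t)$. A solution is
strong on $[0,T_0)$ if it is strong on every compact subinterval.

A \emph{state} at time $s$ consists of $h(s),\bR(s),\xi(s)$ and a
divergence-free field $u(s)\in H^1(\cF(s))$ satisfying \eqref{bc}. We set
\begin{align*}
m(t)^2&=\|u\|_{H^1(\cF(t))}^2+|\xi|^2,\\
N(t)^2&=\|u\|_{H^2(\cF(t))}^2+\|\p_tu\|_{L^2(\cF(t))}^2+\|p\|_{H^1(\cF(t))}^2
+|\xi|^2+|\xi'|^2+\|\sigma(u,p)n\|_{L^1(\p\cS(t))}^2 .
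\end{align*}

\subsection{Reference domains and function spaces}
In dimension three, $W^{1,4}$ is a Banach algebra of continuous functions. It
multiplies $H^1$, because $H^1\subset L^4$. By the chain rule, a diffeomorphism
of class $W^{2,4}$ therefore has an inverse of the same class, and composition
with it preserves $H^1$, $H^2$ and $W^{2,4}$. The embedding
$H^3(\cS)\subset W^{2,4}(\cS)$ is compact.

A \emph{placement} is a map $\Psi\in W^{2,4}(\cS)$ which is a
$C^1$-diffeomorphism of $\overline\cS$ onto a subset of $\cO$. We associate with
it
\[
\Omega=\cO\setminus\Psi(\overline\cS),\qquad\Gamma=\Psi(\p\cS).
\]
Extending $\Psi$ across $\p\cS$, we see that near each boundary point $\Omega$
is the image of a half-space by a $W^{2,4}$ diffeomorphism. Also $\Omega$ is
connected: each of its components is adjacent to $\Gamma$, and $\Gamma$ is
connected.

We abbreviate $L^2(0,1;H^1(\Omega))$ to $L^2(H^1)$, and so on. A subscript
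$\sharp$ means zero mean in space. With their natural integral norms, we use the
spaces
\begin{gather*}
\mathcal U=L^2(H^2)\cap H^1(L^2),\qquad
\mathcal U_0=\mathcal U\cap L^2(H^1_0),\qquad
\mathcal D=L^2(H^1)\cap H^1\big((H^1)'\big),\\
\mathcal A=H^1(W^{1,4}),\qquad
\mathcal W(\cS)=H^1(0,1;W^{2,4}(\cS))\cap H^2(0,1;H^1(\cS)),
\end{gather*}
and $\mathcal W(\cO)$ is defined in the same way.

\subsection{Basic properties}
\begin{description}
\item[(P1)] $\mathcal A$ is a Banach algebra which multiplies $L^2(L^2)$,
$L^2(H^1)$ and $H^1(L^2)$. This follows from the Leibniz rule and
$H^1(0,1)\subset L^\infty(0,1)$.
\item[(P2)] $\mathcal U\subset C([0,1];H^1)$, and every $z_0\in H^1_0(\Omega)$
is the initial value of an element of $\mathcal U_0$ of norm at most
$C\|z_0\|_{H^1}$. Likewise $\p_tX^*\in C([0,\infty);H^2(\cS))$. These are cases
of the trace theorem \cite[Chapter 1]{LM}; charts reduce $\Omega$ to a
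half-space.
\item[(P3)] A bounded Lipschitz domain has a linear extension operator to $\R^3$
which is bounded on all the spaces $W^{k,q}$ \cite[Chapter VI]{Stein}.
\item[(P4)] Korn's inequality: $\|v\|_{H^1(\cO)}\le C\|D(v)\|_{L^2(\cO)}$ for
$v\in H^1_0(\cO)$.
\item[(P5)] On a bounded connected Lipschitz domain, the Stokes operator
$(v,q)\mapsto(-\nu\Delta v+\nabla q,\dv v)$ is an isomorphism from
$H^1_0\times L^2_\sharp$ onto $H^{-1}\times L^2_\sharp$. If the domain is
smooth, it is also an isomorphism from $(H^2\cap H^1_0)\times H^1_\sharp$ onto
$L^2\times H^1_\sharp$ \cite[Chapter IV]{BF}.
\end{description}

\section{The change of variables and the change of unknowns}\label{secchange}
In this section and the next we fix a placement $\Psi$ and a point $c\in\R^3$.

\subsection{The change of variables}
For $f$ defined on $\cS$, extend $f\circ\Psi^{-1}$ by (P3). Multiply the result
by a fixed function of $C_c^\infty(\cO)$ equal to $1$ on $\Psi(\overline\cS)$.
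This defines a linear operator $E$, bounded on $H^1$, $H^2$ and $W^{2,4}$, with
$(Ef)\circ\Psi=f$.

Given a parameter $\lambda=(a,\Theta)\in\R^3\times\mathcal W(\cS)$ and
$\xi=(\ell,\omega)\in H^1(0,1;\R^6)$, we define
\begin{equation}\label{X}
h=a+\int_0^t\ell,\qquad Q=\I+\int_0^t\mathbb S(\omega)Q,\qquad
X=\Id+E(h+Q\Theta-\Psi).
\end{equation}
For $\lambda_0=(c,\Psi-c)$ and $\xi=0$ we get $X=\Id$. To describe a motion which
starts from a state at time $s$, we shift $[s,s+1]$ to $[0,1]$ and take
\begin{equation}\label{phys}
a=h(s),\qquad\Theta(\cdot,t)=\bR(s)X^*(\cdot,s+t).
\end{equation}
Then $X\circ\Psi=X_\cS$. Suppose that $|\nabla X-\I|\le3/4$ in operator norm.
Extended by the identity outside $\cO$, the map $X(\cdot,t)$ is then a
diffeomorphism of $\R^3$. It preserves $\cO$, so it maps $\Omega$ onto $\cF(t)$.

\subsection{The system in a cylindrical domain}
The unknown is
\[
U=(z,q,\xi)\in\mathbb X=\mathcal U_0\times L^2(H^1_\sharp)\times H^1(0,1;\R^6).
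\]
With $X$ given by \eqref{X}, put $v=z+\p_tX$, $J=\det\nabla X$, $A=\cof\nabla X$
and
\begin{gather*}
\Sigma=\big(\nu J^{-1}(\nabla v\,A^T+A\,\nabla v^T)-q\,\I\big)A,\\
\mathbb M=\diag\Big(M\I,\ \rho_\cS\int_\cS\big(|Q\Theta|^2\I
-Q\Theta\otimes Q\Theta\big)\dd y\Big).
\end{gather*}
Define $\cP(U,\lambda)=(\cP_1,\cP_2,\cP_3)$ by
\begin{gather*}
\cP_1=J\p_tv+\nabla v\,A^Tz-\dv\Sigma,\qquad \cP_2=A:\nabla v,\\
\cP_3=(\mathbb M\xi)'+\int_\Gamma\big(\Sigma n,\,(X-h)\wedge\Sigma n\big)\dd\Gamma.
\end{gather*}
The Piola identity $\dv A=0$ gives a second expression for $\cP_2$:
\begin{equation}\label{piola}
\cP_2=\dv(A^Tz)+\p_tJ,\qquad \p_tJ=A:\nabla\p_tX.
\end{equation}

\begin{lemma}\label{equiv}
Let $\lambda$ be given by \eqref{phys}, let $0<\tau\le1$ and
$\xi\in H^1(0,\tau)$, and assume $|\nabla X-\I|\le3/4$ on $\cO\times[0,\tau]$.
Let $u\circ X=v$, and let $p\circ X=q$ up to a function of time. Then
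$(u,p,h,\omega)$ is a strong solution of \eqref{ns}--\eqref{newton} on
$[0,\tau]$ if and only if $U$ has the regularity of $\mathbb X$ and
$\cP(U,\lambda)=0$ on $(0,\tau)$.
\end{lemma}

\begin{proof}
By (P2), $\p_tX$ is continuous, so $(y,t)\mapsto(X(y,t),t)$ is a
$C^1$-diffeomorphism. The chain rule gives
\begin{equation}\label{chain}
(\nabla u)\circ X=J^{-1}\nabla v\,A^T,\qquad
(\p_tu)\circ X=\p_tv-J^{-1}\nabla v\,A^T\p_tX.
\end{equation}
Since $X(\cdot,t)$ is bounded in $W^{2,4}$ and $\p_tX$ has the regularity of
$\mathcal U$, the two regularity classes correspond. Condition \eqref{bc} says
that $v=\p_tX$ on $\p\Omega$, that is, $z=0$ there. Adding a function of time to
$p$ changes neither \eqref{ns} nor \eqref{newton}, so we may assume
$\Sigma=(\sigma\circ X)A$. Then $J(\dv\sigma)\circ X=\dv\Sigma$, and
$\sigma n\dd\Gamma$ pulls back to $\Sigma n\dd\Gamma$. Thus \eqref{ns},
multiplied by $J$, becomes $\cP_1=\cP_2=0$, and \eqref{newton} becomes
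$\cP_3=0$.
\end{proof}

The lemma applies near any time $t$, with $\Psi=X_\cS(\cdot,t)$. By (P2), a
strong solution therefore has a state at every time.

For $\xi=(\ell,\omega)\in\R^6$ let $e_\xi=E(\ell+\omega\wedge(\Psi-c))$. This
field vanishes near $\p\cO$ and equals $\ell+\omega\wedge(y-c)$ on
$\Psi(\overline\cS)$. Hence $\int_\Omega\dv e_\xi=0$. Let $\mathbb M_0$ be the
value of $\mathbb M$ at $(0,\lambda_0)$. It is a constant, symmetric, positive
definite matrix.

\begin{lemma}\label{smooth}
The map $\cP$ is of class $C^1$ from a neighbourhood of $(0,\lambda_0)$ into
$\mathbb Y=L^2(L^2)\times\mathcal D\times L^2(0,1;\R^6)$. If $\Theta$ does not
depend on time, then $\cP(0,\lambda)=0$. The derivative
$\cL=\p_U\cP(0,\lambda_0)$ is given, with $v=z+e_\xi$ and
$\sigma=\sigma(v,q)$, by
\[
\cL U=\Big(\p_tv-\dv\sigma,\ \ \dv v,\ \
\mathbb M_0\xi'+\int_\Gamma\big(\sigma n,(y-c)\wedge\sigma n\big)\dd\Gamma\Big).
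\]
\end{lemma}

\begin{proof}
Bounded multilinear maps are smooth, and so is inversion in a Banach algebra.
For small $\omega\in H^1(0,1)$, the equation for $Q$ in \eqref{X} is solved by a
Neumann series in $H^2(0,1)$. Using (P1), we find in turn that
\[
h,Q\in H^2(0,1),\quad X\in\mathcal W(\cO),\quad A,J,J^{-1}\in\mathcal A,\quad
v\in\mathcal U,\quad\Sigma\in L^2(H^1),\quad\mathbb M\in H^1(0,1)
\]
depend smoothly on $(U,\lambda)$. So does $\cP_1\in L^2(L^2)$, because
$\nabla v\in L^\infty(L^2)$ and $z\in L^2(L^\infty)$. So does $\cP_3$, by the
trace theorem on $\Gamma$, and so does $\cP_2$ in $L^2(H^1)$. Finally, since
$z=0$ on $\p\Omega$, \eqref{piola} gives
\begin{equation}\label{dual}
\int_\Omega\cP_2\,\phi=-\int_\Omega A^Tz\cdot\nabla\phi
+\int_\Omega(A:\nabla\p_tX)\,\phi\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Both $A^Tz$ and $A:\nabla\p_tX$ are smooth functions of $(U,\lambda)$ with
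values in $H^1(L^2)$. Hence $\cP_2$ is smooth with values in $H^1((H^1)')$.

Every term of $\cP$ contains a factor $v$, $q$ or $\xi$, possibly
differentiated. These factors vanish when $U=0$ and $\p_t\Theta=0$, which gives
$\cP(0,\lambda)=0$. For the same reason, the derivative at $(0,\lambda_0)$ is
obtained by freezing the other factors at $X=\Id$, $z=0$, $h=c$,
$\mathbb M=\mathbb M_0$. The derivative of $v$ is $U\mapsto z+e_\xi$, and the
formula follows.
\end{proof}

\section{The nonhomogeneous linear system}\label{seclin}

\subsection{Lifting the divergence}
The next lemma is deduced from (P5) in Appendix \ref{appA}.

\begin{lemma}\label{stokes}
On $\Omega$, the Stokes operator is an isomorphism from
$(H^2\cap H^1_0)\times H^1_\sharp$ onto $L^2\times H^1_\sharp$.
\end{lemma}

For $g\in H^1_\sharp$, let $Bg\in H^2\cap H^1_0$ be the Stokes velocity with
data $(0,g)$. Let $(\phi,\chi)$ be the Stokes solution with data $(Bg,0)$. Since
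$\dv\phi=0$, we have $\int\nabla Bg:\nabla\phi=0$, and so
\[
\|Bg\|_{L^2}^2=-\int_\Omega\chi\,g\le C\|Bg\|_{L^2}\|g\|_{(H^1)'}.
\]
Thus $\|Bg\|_{L^2}\le C\|g\|_{(H^1)'}$. It follows that $B$ maps the elements of
$\mathcal D$ with zero mean into $\mathcal U_0$.

\subsection{The main result for the linearized system}
Consider the closed subspaces
\[
\mathbb X_0=\{U\in\mathbb X: z(0)=0,\ \xi(0)=0\},\qquad
\mathbb Y_0=\Big\{(f,g,k)\in\mathbb Y: g(0)=0,\ \int_\Omega g=0\Big\}.
\]

\begin{proposition}\label{linear}
The operator $\cL:\mathbb X_0\to\mathbb Y_0$ is an isomorphism. If
$U\in\mathbb X_0$ and $\cL U=0$ on $(0,\tau)$, then $U=0$ on $(0,\tau)$.
\end{proposition}

\begin{proof}
Clearly $\cL$ maps $\mathbb X_0$ into $\mathbb Y_0$. Let
\[
\mathcal V=\{(\phi,\zeta)\in H^1(\Omega)\times\R^6:\
\phi-e_\zeta\in H^1_0(\Omega),\ \dv\phi=0\}.
\]
Let $\mathcal H$ be its closure in $L^2(\Omega)\times\R^6$, with the scalar
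product $\int v\cdot\phi+\mathbb M_0\xi\cdot\zeta$. The symmetric form
$2\nu\int D(v):D(\phi)$ is coercive on $\mathcal V$: extend $v$ by the rigid
field $e_\xi$ into the solid and apply (P4). If $\cL U=(f,0,k)$, integration by
parts gives
\begin{equation}\label{weak}
\int_\Omega(\p_tv-f)\cdot\phi+(\mathbb M_0\xi'-k)\cdot\zeta
+2\nu\int_\Omega D(v):D(\phi)=0\qquad\text{for all }(\phi,\zeta)\in\mathcal V.
\end{equation}
If $\cL U=0$ on $(0,\tau)$, the choice $(\phi,\zeta)=(v,\xi)$ shows that $v$ and
$\xi$ vanish there, and then so does $q$.

It remains to solve $\cL U=(f,g,k)$. After subtracting $(Bg,0,0)\in\mathbb X_0$
from $U$, we may assume $g=0$. By the spectral theorem for the above form,
\eqref{weak} has a solution
$(v,\xi)\in H^1(0,1;\mathcal H)\cap L^2(0,1;\mathcal V)$ with zero initial
value. Take $\zeta=0$ in \eqref{weak}. For almost every $t$, the field
$z=v-e_\xi$ is then the weak Stokes velocity with data
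\[
(f-\p_tv+\nu\Delta e_\xi,\ -\dv e_\xi)\in L^2(L^2)\times L^2(H^1_\sharp).
\]
By Lemma \ref{stokes}, $z\in\mathcal U_0$, and $\p_tv-\dv\sigma(v,q)=f$ for some
$q\in L^2(H^1_\sharp)$. Integrating by parts in \eqref{weak} now gives
\[
(\mathbb M_0\xi'-k)\cdot\zeta+\int_\Gamma\sigma(v,q)n\cdot e_\zeta\dd\Gamma=0.
\]
Here $\zeta\in\R^6$ is arbitrary, because
$(e_\zeta-B\dv e_\zeta,\zeta)\in\mathcal V$. This is the third equation. So
$\cL$ is a bounded bijection, hence an isomorphism.
\end{proof}

\section{Local existence of strong solutions}\label{secloc}

\subsection{Statement}
\begin{theorem}\label{local}
For each $K$ there are $\delta\in(0,1]$ and $C>0$, depending only on
$K,\cO,\cS,\nu,\rho_\cS$, with the following property. Let a state at time
$s\ge0$ satisfy \eqref{G} and $m(s)\le\delta$, and let
$\|\beta\|_{L^2(s,s+1)}\le\delta$. Then \eqref{ns}--\eqref{newton} has a strong
solution on $[s,s+1]$ which starts from this state, and
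\begin{equation}\label{locest}
\sup_{[s,s+1]}m^2+\int_s^{s+1}N^2\le C\Big(m(s)^2+\int_s^{s+1}\beta^2\Big).
\end{equation}
Every strong solution on $[s,s+\tau]$, $\tau\le1$, which starts from the same
state coincides with it.
\end{theorem}

\subsection{Proof}
\subsubsection{Reduction to one placement}
The pair $(h(s),X_\cS(\cdot,s))$ belongs to the set of all $(c,\Psi)$ such that
$\Psi(\cS)\subset\cO$ and
\[
\dist(\Psi(\cS),\p\cO)\ge1/K,\qquad\|\Psi-c\|_{H^3(\cS)}\le K,\qquad
|\Psi(y)-\Psi(y')|\ge|y-y'|/K .
\]
Each such $\Psi$ is a placement, and this set is compact in
$\R^3\times W^{2,4}(\cS)$. By a finite covering, it suffices to fix $(c,\Psi)$,
to let $\delta$ and $C$ depend on it, and to assume in addition that
\[
|h(s)-c|+\|X_\cS(\cdot,s)-\Psi\|_{W^{2,4}(\cS)}<\delta .
\]

\subsubsection{Existence and estimate}
By Lemma \ref{smooth} and Proposition \ref{linear}, there is $r>0$ such that,
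for $\|U\|\le r$ and $\|\lambda-\lambda_0\|\le r$, the derivative of $\cP$ is
bounded and
\begin{equation}\label{half}
\|\cL^{-1}\|\,\|\p_U\cP(U,\lambda)-\cL\|\le\tfrac12,\qquad
|\nabla X-\I|\le\tfrac12 .
\end{equation}
Put $\mu=m(s)+\|\beta\|_{L^2(s,s+1)}\le2\delta$. Take $\lambda$ from
\eqref{phys} and let $\bar\lambda=(a,\Theta(\cdot,0))$. Then
$\|\bar\lambda-\lambda_0\|\le C\delta$ and $\|\lambda-\bar\lambda\|\le C\mu$.

The given state determines $X(\cdot,0)$ and $\p_tX(\cdot,0)$. By \eqref{bc}, the
field $z_0=u(s)\circ X(\cdot,0)-\p_tX(\cdot,0)$ lies in $H^1_0(\Omega)$, and its
norm is at most $C\mu$. By (P2) there is $U_0\in\mathbb X$, with
$\|U_0\|\le C\mu$, whose components $z$ and $\xi$ start from $z_0$ and $\xi(s)$.
For small $\delta$, \eqref{half} holds on
\[
\mathcal B=\{U\in U_0+\mathbb X_0:\ \|U-U_0\|\le r/2\}.
\]
For $U\in\mathcal B$ we have $\cP(U,\lambda)\in\mathbb Y_0$. Indeed
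\eqref{dual} at $t=0$ gives $\cP_2(0)=J\,(\dv u(s))\circ X=0$. With $\phi=1$ it
gives $\int_\Omega\cP_2=\frac{\mathrm d}{\mathrm dt}|\cF(t)|$, which vanishes by
{\bf H2}. So we can define on $\mathcal B$
\[
\mathcal G(U)=U-\cL^{-1}\cP(U,\lambda).
\]
By \eqref{half}, $\mathcal G$ is $\frac12$-Lipschitz. Since
$\cP(0,\bar\lambda)=0$, we have $\|\mathcal G(U_0)-U_0\|\le C\mu$. For small
$\delta$, the map $\mathcal G$ therefore preserves $\mathcal B$, and its unique
fixed point $U$ satisfies $\|U-U_0\|\le2C\mu\le r/4$. By Lemma \ref{equiv}, $U$
defines a strong solution.

The bound $\|U\|\le C\mu$ gives
$\|v\|_{\mathcal U}+\|\Sigma\|_{L^2(H^1)}\le C\mu$. Estimate \eqref{locest} now
follows from (P2) and \eqref{chain}, where $\nabla v\in L^\infty(L^2)$ and
$\p_tX\in L^2(L^\infty)$, and from
$\|\sigma n\|_{L^1(\p\cS(t))}=\|\Sigma n\|_{L^1(\Gamma)}$.

\subsubsection{Uniqueness}
Suppose that a second solution agrees with ours on $[0,t_1]$ in shifted time,
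where $0\le t_1<\tau$. By continuity it suffices to show that they agree a
little longer. For $t_2>t_1$ close to $t_1$, Lemma \ref{equiv} represents the
second solution by some $\widehat U$ on $(0,t_2)$. Extend $\widehat U-U$ by even
reflection about $t_2$, and then by zero. The result is an element of
$\mathbb X_0$ whose norm tends to $0$ as $t_2\to t_1$. So for $t_2$ close to
$t_1$ the closed set
\[
\widehat{\mathcal B}=\{V\in\mathcal B:\ V=\widehat U\text{ on }(0,t_2)\}
\]
is not empty. For $V$ in this set, $\cP(V,\lambda)$ vanishes on $(0,t_2)$. By
Proposition \ref{linear}, so does $\cL^{-1}\cP(V,\lambda)$. Hence $\mathcal G$
preserves $\widehat{\mathcal B}$, and its fixed point $U$ lies in
$\widehat{\mathcal B}$. \qed

\section{Global existence of strong solutions}\label{secglob}

\subsection{Statement}
Fix $K$, and let $\delta$ be given by Theorem \ref{local}. In this section the
constants depend only on $K,\cO,\cS,\nu,\rho_\cS$.

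\begin{proposition}\label{apriori}
Let $\|\beta\|_{L^2(0,\infty)}\le\delta$ and $T\ge0$. Consider a strong solution
on $[0,T+1]$ which satisfies \eqref{G} and $m\le\delta$ on $[0,T]$. There is
$C_K\ge1$ such that, for all $s\in[0,T]$,
\begin{equation}\label{glob}
\sup_{[s,T+1]}m^2+\int_s^{T+1}N^2\le C_K\Big(m(s)^2+\int_s^\infty\beta^2\Big).
\end{equation}
\end{proposition}

\subsection{The energy inequality}
\begin{lemma}\label{energy}
In the setting of Proposition \ref{apriori}, let
$\mathcal E=\frac12\big(\|u\|_{L^2(\cF(t))}^2+M|h'|^2+I\omega\cdot\omega\big)$.
Then almost everywhere in $(0,T)$
\[
0\le\mathcal E\le Cm^2,\qquad \mathcal E'+C^{-1}m^2\le C(\beta^2+\beta N).
\]
\end{lemma}

\begin{proof}
By \eqref{G} we have $|I|\le C$ and
$\|w\|_{W^{1,\infty}(\cS(t))}+|{I^*}'|\le C\beta$. The first bound follows.

In the variables of Section \ref{secchange} we have $\p_tJ=-\dv(A^Tz)$, and
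$z=0$ on $\p\Omega$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_\Omega J|v|^2
=\int_\Omega(J\p_tv+\nabla v\,A^Tz)\cdot v=\int_{\cF(t)}\dv\sigma(u,p)\cdot u .
\]
We integrate by parts and use \eqref{bc}, \eqref{newton} and
$(I\omega)'\cdot\omega=\frac12(I\omega\cdot\omega)'+\frac12I'\omega\cdot\omega$.
This gives
\[
\mathcal E'+2\nu\|D(u)\|_{L^2(\cF(t))}^2
=\int_{\p\cS(t)}\sigma(u,p)n\cdot w\dd\Gamma-\tfrac12I'\omega\cdot\omega .
\]
Since $I'\omega\cdot\omega={I^*}'\bR^T\omega\cdot\bR^T\omega$ and
$|\omega|\le\min(1,N)$, the right side is at most $C\beta N$.

Now extend $u$ to $\cS(t)$ by $h'+\omega\wedge(x-h)+w$. The extension lies in
$H^1_0(\cO)$, and $D(u)=D(w)$ in $\cS(t)$. By (P4),
$\|u\|_{H^1(\cO)}\le C(\|D(u)\|_{L^2(\cF(t))}+\beta)$. Moreover
$|\xi|\le C\|u-w\|_{H^1(\cS(t))}$, because $|\cS(t)|=|\cS|$ and $|x-h|\le C$ on
$\cS(t)$. Hence $m\le C(\|D(u)\|_{L^2(\cF(t))}+\beta)$, which completes the
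proof.
\end{proof}

\subsection{Rest of the proof}
\begin{proof}[Proof of Proposition \ref{apriori}]
Let $Z^2$ be the left side of \eqref{glob}, which is finite, and let
$\varepsilon_s^2=m(s)^2+\int_s^\infty\beta^2$. By the uniqueness in Theorem
\ref{local}, estimate \eqref{locest} holds on $[s',s'+1]$ for every
$s'\in[s,T]$. We integrate it with respect to $s'$. Each $t\in[s+1,T]$ lies in
$[s',s'+1]$ for all $s'\in[t-1,t]$, so this controls $\sup m^2$ and $\int N^2$
on $[s+1,T]$. The two remaining intervals are covered by \eqref{locest} with
$s'=s$ and then with $s'=T$. We obtain
\[
Z^2\le C\Big(\varepsilon_s^2+\int_s^Tm^2\Big).
\]
Integrating Lemma \ref{energy} over $(s,T)$ gives
$\int_s^Tm^2\le C(\varepsilon_s^2+\varepsilon_sZ)$. Thus
$Z^2\le C(\varepsilon_s^2+\varepsilon_sZ)$, and so $Z\le C\varepsilon_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\varepsilon_K=\delta/\sqrt{C_K}$. Suppose that the solution has been built
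on $[0,j]$, for an integer $j\ge0$, and that it satisfies \eqref{G} and
$m\le\delta$ there. For $j=0$ this is a property of the data. Theorem
\ref{local} extends the solution uniquely to $[0,j+1]$. Proposition
\ref{apriori} with $s=0$ gives \eqref{bound} on $[0,j+1]$, and also
$m\le\sqrt{C_K}\,\varepsilon\le\delta$ there. If \eqref{G} fails at some time in
$[0,j+1)$, we stop with $T_0=j+1$. Otherwise it holds on $[0,j+1]$ by
continuity, and we repeat the step. If the process never stops, then
$T_0=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $|h|+|\bR-\I|+\|X^*-\Id\|_{H^3}\le C\int_0^t(m+\beta)$ with an absolute
constant. So we can fix $K$ and $\gamma>0$ such that \eqref{G} holds as long as
$\int_0^t(m+\beta)\le\gamma$. Suppose that $T_0=j+1$ is finite. Then
\[
\gamma<\int_0^{T_0}(m+\beta)\le C\sqrt{T_0}\,\varepsilon,
\]
which proves the first claim. Next, integrate \eqref{glob}, with $T=j$, against
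$s^{i-1}\dd s$ over $(0,j)$. This gives
\[
\int_0^jt^im^2\le C\Big(\int_0^jt^{i-1}m^2+\int_0^\infty t^i\beta^2\Big),
\qquad i=1,2.
\]
Hence $\|(1+t)m\|_{L^2(0,j)}\le C\tilde\varepsilon$, where
$\tilde\varepsilon=\varepsilon+\|t\beta\|_{L^2}$. Also $m\le C\varepsilon$ on
$[j,j+1]$. By the Cauchy--Schwarz inequality,
$\gamma<\int_0^{T_0}(m+\beta)\le C\tilde\varepsilon$. This is impossible for
small $\tilde\varepsilon$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{stokes}}\label{appA}
By (P5) and the open mapping theorem, it suffices to show that a weak solution
$(v,q)\in H^1_0\times L^2$ with data in $L^2\times H^1_\sharp$ belongs to
$H^2\times H^1$ near each $x_0\in\overline\Omega$.

Let $x_0\in\p\Omega$. Choose a $W^{2,4}$ chart $\kappa$, with $\kappa(0)=x_0$,
which maps a half-space $P$ near $0$ onto $\Omega$ near $x_0$. After composing
with a linear map we may assume $\nabla\kappa(0)=\I$. Fix a smooth bounded
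domain $\Omega_0\subset P$ which coincides with $P$ near $0$. As $r\to0$, the
maps $\kappa_r(y)=(\kappa(ry)-x_0)/r$ tend to the identity in
$W^{2,4}(\Omega_0)$, because $\nabla\kappa$ is continuous and
$\|\nabla^2\kappa_r\|_{L^4(\Omega_0)}
=r^{1/4}\|\nabla^2\kappa\|_{L^4(r\Omega_0)}$.

Put $A=\cof\nabla\kappa_r$ and $J=\det\nabla\kappa_r$. The Stokes operator of
$\kappa_r(\Omega_0)$, pulled back to $\Omega_0$ and multiplied by $J$, is
\[
(\phi,\chi)\longmapsto
\big(-\nu\dv(J^{-1}\nabla\phi\,A^TA)+A\nabla\chi,\ \ A:\nabla\phi\big).
\]
It maps $(H^2\cap H^1_0)\times H^1_\sharp$ into $L^2\times H^1_\sharp$, since
$A:\nabla\phi=\dv(A^T\phi)$. As $W^{1,4}$ multiplies $H^1$, it converges in norm
to the Stokes operator of $\Omega_0$. By (P5) it is an isomorphism for small
$r$. After scaling, the lemma therefore holds on the domain
$\Omega'=\kappa(r\Omega_0)\subset\Omega$, which coincides with $\Omega$ near
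$x_0$. If $x_0\in\Omega$, let $\Omega'$ be a small ball around $x_0$ instead.

Let $\theta$ be a cut-off function with small support, equal to $1$ near $x_0$.
The pair $(\theta v,\theta q)\in H^1_0(\Omega')\times L^2(\Omega')$ has Stokes
data in $L^2\times H^1_\sharp$. By the uniqueness of weak solutions on
$\Omega'$, it belongs to $H^2\times H^1$. \qed

\section{The need for a uniform proviso}\label{appB}
\begin{proposition}
Let $\cS$ and $\cO$ be the balls of radii $1$ and $2$ centred at $0$, and let
$u_0$, $h_1$, $\omega_0$ vanish. There are smooth deformations as in Theorem
\ref{main}, with $\varepsilon$ arbitrarily small, such that:
\begin{itemize}
\item[(a)] $X^*(\overline\cS,t)\subset\cO$ for all $t\ge0$;
\item[(b)] a strong solution which is unique has $h=\omega=0$, so that no
contact occurs;
\item[(c)] every global strong solution with $h=\omega=0$ has
$\int_0^\infty\|u\|_{H^2(\cF(t))}^2\dd t=\infty$.
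\end{itemize}
One can require in addition either the last two bounds of \eqref{G} or the first
one, for all $t$ and with a fixed $K$.
\end{proposition}

\begin{proof}
For small $\alpha>0$ set
\[
d(t)=d_1(\alpha t),\qquad d_1(t)=\frac{2+\cos t}{3(1+t^2)^{1/3}} .
\]
Then $0<d\le1$, $d(0)=1$ and $d'(0)=0$. At infinity,
$d_1'=-\frac13t^{-2/3}\sin t+O(t^{-5/3})$ and $d_1''=O(t^{-2/3})$. Also
$d_1^{-1/2}\ge t^{1/3}$. Hence
\begin{equation}\label{div}
\|d'\|_{H^1(0,\infty)}^2\le C\alpha,\qquad
\int_0^\infty d'^{\,2}d^{-1/2}\dd t=\infty .
\end{equation}
Both deformations below are smooth functions of
$(y,d)\in\overline\cS\times[0,1]$, equal to the identity for $d=1$. So
$\varepsilon^2\le C\alpha$. Both commute with the half-turns about the three
coordinate axes, and only the zero vector is fixed by all of these rotations.
This gives {\bf H3} and {\bf H4}. It also gives (b), since the system is
invariant under these rotations. By \eqref{div}, (c) will follow from
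$\|u\|_{H^2(\cF(t))}^2\ge C^{-1}d'^{\,2}d^{-1/2}$.

\emph{First example: the solid approaches the wall.} Let $b=2-d$ and
$X^*=(by_1,by_2,b^{-2}y_3)$. Then {\bf H1}, {\bf H2} and the last two bounds of
\eqref{G} hold, and the distance to $\p\cO$ is $d>0$. At a height
$|x_3|\le\sqrt d/8$ we have $y_3^2\le d/4$. The horizontal section of the solid
is then a disc of radius $b(1-y_3^2)^{1/2}\ge2-\frac32d$, and on its boundary
$|u|\ge|d'|/2$. Along each horizontal ray, $u$ therefore falls from this size to
$0$ within a distance $2d$, so the integral of $|\nabla u|^2$ on the ray is at
least $d'^{\,2}/(8d)$. Integrating over the angle and the height gives
$\|\nabla u\|_{L^2(\cF(t))}^2\ge C^{-1}d'^{\,2}d^{-1/2}$.

\emph{Second example: the deformation degenerates.} For $|s|\le1$ let
$f(s)=sd+(1-d)s^3$, and define $g>0$ by
\[
g(s)^2=\frac{1-f(s)^2}{1-s^2}
=\big(1+(1-d)(s^2+s)\big)\big(1+(1-d)(s^2-s)\big)\ge\frac9{16}.
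\]
Since $f'>0$ and $f(\pm1)=\pm1$, the map $X^*=(g(y_3)y_1,g(y_3)y_2,f(y_3))$ is a
diffeomorphism of the closed unit ball onto itself. So {\bf H1} and {\bf H2}
hold, the fluid domain is fixed, and the distance to $\p\cO$ is $1$. On $\p\cS$,
at the height $x_3=f(s)$, we have $u_3=d'\,(s-s^3)$. The tangential gradient thus
satisfies
\[
\int_{\p\cS}|\nabla_{\!\p\cS}\,u_3|^2\dd\Gamma
=2\pi d'^{\,2}\int_{-1}^1\frac{(1-f^2)(1-3s^2)^2}{f'(s)}\dd s
\ge C^{-1}d'^{\,2}d^{-1/2},
\]
as one sees by keeping only $|s|\le\sqrt d/2$, where $f'\le2d$. By the trace
theorem, the left side is at most $C\|u\|_{H^2(\cF(0))}^2$.
\end{proof}

\end{document}
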